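\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\title[Splicing special matchings]{Splicing special matchings and parabolic Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marietti's theorem that $H$-special matchings compute the parabolic Kazhdan--Lusztig $R$-polynomials, and hence of the combinatorial invariance of parabolic Kazhdan--Lusztig polynomials on lower Bruhat intervals. The proof treats all Coxeter groups at once. It does not use the classification of special matchings, and it does not assume the theorem for the ordinary polynomials.
\end{abstract}

\maketitle

\section{Introduction}

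Kazhdan and Lusztig \cite{KL} attached two polynomials, $P_{u,w}(q)$ and $R_{u,w}(q)$, to each pair of elements of a Coxeter system $(W,S)$. Deodhar \cite{Deo} extended the construction to the set $W^H$ of minimal representatives of the cosets of a standard parabolic subgroup $W_H$. His polynomials $P^{H,x}_{u,w}(q)$ and $R^{H,x}_{u,w}(q)$ depend on a parameter $x\in\{-1,q\}$, and the ordinary ones are the case $H=\emptyset$.

The Combinatorial Invariance Conjecture of Lusztig and Dyer says that the poset $[u,w]$ determines $P_{u,w}$. For lower intervals $[e,w]$, it was proved by Brenti \cite{Bre} for symmetric groups, and by Brenti, Caselli and Marietti \cite{BCM1} and Delanoy \cite{Del} in general. Their tool is the following. A \emph{special matching} of $w$ is an involution $M$ of $[e,w]$ that pairs every element with a neighbour in the Hasse diagram and satisfies
\begin{equation}\label{special}
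u\lhd v \ \text{ and } \ M(u)\neq v \quad\Longrightarrow\quad M(u)<M(v),
\end{equation}
where $\lhd$ is the covering relation. For $w\in W^H$, Marietti \cite{M1} calls $M$ \emph{$H$-special} if, in addition, $M(u)\in W^H$ whenever $u\in W^H$ and $M(u)\lhd u$. The purpose of this paper is to give a short proof of the following result (Theorem~\ref{main} below).

\begin{thm*}
Let $(W,S)$ be any Coxeter system, $H\subseteq S$, $w\in W^H$, and let $M$ be an $H$-special matching of $w$. For all $u\in W^H$ with $u\le w$,
\begin{equation}\label{rec}
R^{H,x}_{u,w}=
\begin{cases}
R^{H,x}_{M(u),M(w)} & \text{if } M(u)\lhd u,\\[2pt]
(q-1)R^{H,x}_{u,M(w)}+qR^{H,x}_{M(u),M(w)} & \text{if } u\lhd M(u)\in W^H,\\[2pt]
(q-1-x)R^{H,x}_{u,M(w)} & \text{if } u\lhd M(u)\notin W^H.
\end{cases}
\end{equation}
\end{thm*}

It follows that the poset $[e,w]$, with its elements in $W^H$ marked, determines $R^{H,x}_{u,w}$ and $P^{H,x}_{u,w}$ (Corollary~\ref{invariance}).

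Both statements are due to Marietti, who proved them for doubly laced and dihedral groups in \cite{M1}, and for all Coxeter groups in \cite{M2}. The proof in \cite{M1} uses the classification of special matchings \cite{CM1} to look for a multiplication matching that commutes with $M$, and computes case by case when no suitable one exists. The general case in \cite{M2} requires further identities among parabolic $R$-polynomials. For $H=\emptyset$, Caselli and Marietti \cite{CM2} shortened the proof of \cite{BCM1}, again by way of a classification. Barkley and Gaetz \cite{BG} found a short deduction of the invariance statement from the main theorem of \cite{BCM1}, but they do not treat \eqref{rec}. A proof of the full Combinatorial Invariance Conjecture has recently been announced in \cite{OAI}. We use none of these results.

Our proof has three steps.
\begin{enumerate}
\item Two special matchings $M$ and $N$ can be \emph{spliced}: following $M$ on the orbits of $\langle M,N\rangle$ of one given size, and $N$ on all other orbits, gives a special matching (Proposition~\ref{splice}).
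\item For $H=\emptyset$, we compare $M$ with \emph{any} multiplication matching $N$ such that $N(w)\ne M(w)$. The braid relation handles the orbits that have the same size as the orbit of $w$. One application of the induction hypothesis to the spliced matching handles all the others (Theorem~\ref{ordinary}).
\item An $H$-special matching permutes the sets $yW_H\cap[e,w]$ (Lemma~\ref{cosets}). Summing the ordinary recursion over these sets gives \eqref{rec}.
\end{enumerate}
Since any $N$ will do in the second step, we never need to know what $M$ looks like.

Several ingredients are borrowed. The shape of the orbits (Lemma~\ref{orbit}), the fact that neighbouring orbits have equal size (Case~1 of Lemma~\ref{key}) and the use of the dihedral braid relation come from \cite{BCM1}; we reprove what we need. Passing from ordinary to parabolic invariance through Deodhar's sum over a coset is the idea of \cite{BG}. The closest predecessor of the first two steps is \cite{BCM2}, where $R$-polynomials are defined on diamonds, a class of abstract posets that contains all Coxeter groups. There, special matchings are compared through chains of matchings whose orbit sizes satisfy a divisibility condition. Our argument needs no such chains. We have not been able to consult the proofs in \cite{BCM2}, however, and we claim no priority for the splicing construction itself.

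\section{Notation, definitions and preliminaries}

Throughout, $(W,S)$ is an arbitrary Coxeter system. Our reference for standard facts is \cite{BB}.

\subsection{Coxeter groups}
We write $e$ for the identity, $\ell$ for the length function and $\le$ for Bruhat order. This order is graded by $\ell$ and its intervals are finite. We need two local properties of its Hasse diagram.

\begin{pro}\label{local}
The following hold in $W$.
\begin{enumerate}
\item[(a)] If $u<v$ and $\ell(v)=\ell(u)+2$, then exactly two elements lie strictly between $u$ and $v$.
\item[(b)] Two distinct elements have at most two common upper covers, and at most two common lower covers.
\end{enumerate}
\end{pro}

Part (a) is \cite[Lemma~2.7.3]{BB} and part (b) is \cite[Theorem~3.2]{BCM1}. The latter does not involve matchings, and we recall why it holds. Let $z_1,z_2,z_3$ be common upper covers, or common lower covers, of $u\neq v$. The reflections $t_i=u^{-1}z_i$ and $t_i'=z_i^{-1}v$ satisfy $t_it_i'=u^{-1}v\ne e$, so they all lie in one dihedral reflection subgroup $W'$ \cite[\S3]{Dye}. The Bruhat graph induced on $uW'$ is isomorphic to that of $W'$ \cite[Theorem~1.4]{Dye}, and covers of $W$ become covers of $W'$. So the $z_i$ correspond to elements of $W'$ of equal length, and they cannot all be distinct.

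Let $H\subseteq S$. Each $u\in W$ is uniquely a product $u^Ha$ with $u^H\in W^H$ and $a\in W_H$, and $\ell(u)=\ell(u^H)+\ell(a)$. The map $u\mapsto u^H$ is order preserving \cite[Propositions~2.4.4 and 2.5.1]{BB}. In particular,
\begin{equation}\label{proj}
y\in W^H \ \text{ and } \ y\le u\quad\Longrightarrow\quad y\le u^H .
\end{equation}
We put $[u,v]^H=[u,v]\cap W^H$.

\subsection{Special matchings}
If $s\in S$ and $sw<w$, then $\lambda_s\colon u\mapsto su$ is a special matching of $w$. If $ws<w$, then so is $\rho_s\colon u\mapsto us$ (see \cite[Proposition~2.2.7]{BB}). These are the \emph{multiplication matchings} of $w$. For $w\in W^H$, the matching $\lambda_s$ is $H$-special, because if $su<u$ then every right descent of $su$ is a right descent of $u$.

Given a special matching $M$, let $M^-(u)$ be the smaller and $M^+(u)$ the larger of $u$ and $M(u)$. The next lemma is a form of the Lifting Property of \cite{Bre}.

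\begin{lem}\label{lift}
Let $M$ be a special matching of $w$. The maps $M^-$ and $M^+$ are order preserving. If $M(v)\lhd v$, then $M$ restricts to a special matching of $v$.
\end{lem}

\begin{proof}
Let $u\lhd v$. If $M(u)=v$, then $M^\pm(u)=M^\pm(v)$. Otherwise $u<v$ and $M(u)<M(v)$, so $M^\pm(u)\le M^\pm(v)$. This proves the first claim. If $M(v)\lhd v$ and $u\le v$, then $M(u)\le M^+(u)\le M^+(v)=v$.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}
Fix $x\in\{-1,q\}$, so that
\begin{equation}\label{x}
-x\,(q-1-x)=q .
\end{equation}
We take the following characterizations from \cite[\S\S2--3]{Deo} as definitions. For $u,w\in W^H$, both $R^{H,x}_{u,w}$ and $P^{H,x}_{u,w}$ are $0$ if $u\not\le w$, and $1$ if $u=w$. The $R$-polynomials satisfy \eqref{rec} for every left multiplication matching $M=\lambda_s$ of $w$. For $u<w$, the polynomial $P^{H,x}_{u,w}$ has degree less than $(\ell(w)-\ell(u))/2$, and
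\begin{equation}\label{P}
q^{\ell(w)-\ell(u)}P^{H,x}_{u,w}(q^{-1})-P^{H,x}_{u,w}(q)=\sum_{z\in[u,w]^H\setminus\{u\}}R^{H,x}_{u,z}(q)\,P^{H,x}_{z,w}(q).
\end{equation}

For $H=\emptyset$ we drop the superscripts. In this case \eqref{rec} also holds for $M=\rho_s$ \cite[\S2]{KL}. Finally, by \cite[Proposition~2.12]{Deo},
\begin{equation}\label{deodhar}
R^{H,x}_{y,v}=\sum_{a\in W_H}(-x)^{\ell(a)}R_{ya,v}\qquad\text{for all } y,v\in W^H .
\end{equation}

\section{Splicing special matchings}

In this section, $M$ and $N$ are two special matchings of $w$, and \emph{orbit} means orbit of the group $\langle M,N\rangle$ on $[e,w]$.

\subsection{Orbits}
For $u\le w$, define $(u_i)_{i\in\mathbb Z}$ by $u_0=u$, with $u_{i+1}=M(u_i)$ for even $i$ and $u_{i+1}=N(u_i)$ for odd $i$. Thus $u_1=M(u)$ and $u_{-1}=N(u)$. Since $M$ and $N$ are involutions without fixed points, the orbit of $u$ has an even number $2m$ of elements, and $u_i=u_j$ exactly when $i\equiv j \pmod{2m}$. We call $m$ the \emph{height} of the orbit.

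\begin{lem}\label{orbit}
Suppose that $b\lhd M(b)$ and $b\lhd N(b)$, and let $m$ be the height of the orbit of $b$. For $1\le i\le m$, each of $b_{\pm i}$ covers each of $b_{\pm(i-1)}$.
\end{lem}

\begin{proof}
The case $i=1$ is the hypothesis. Assume the claim for some $i<m$. The matching that sends $b_i$ to $b_{i+1}$ sends $b_{1-i}$ to $b_{-i}$. Since $b_{1-i}\lhd b_i$ and $b_{-i}\ne b_i$, \eqref{special} gives $b_{-i}<b_{i+1}$. Now $\ell(b_{-i})=\ell(b_i)$ and $\ell(b_{i+1})=\ell(b_i)\pm1$, so $b_{i+1}$ covers both $b_i$ and $b_{-i}$. By symmetry, so does $b_{-i-1}$.
\end{proof}

The lemma applies to an element $b$ of least length in any orbit. So every orbit has a minimum $b$ and a maximum $b_m=b_{-m}$, and $\ell(b_i)=\ell(b)+|i|$ for $|i|\le m$. Every element of the orbit other than $b$ is lowered by $M$ or by $N$.

\begin{lem}\label{key}
Let $O$ and $O'$ be orbits of different heights, with minima $b$ and $c$. If $b\le c$, then every element of $O$ other than its maximum is $\le c$.
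\end{lem}

\begin{proof}
Let $m$ be the height of $O$. We must show that $b_i\le c$ for $|i|<m$. We may assume $m\ge2$, and we use induction on $\ell(c)-\ell(b)$.

\smallskip
\noindent{\bf Case 1:} there is $a\notin O$ with $b\lhd a\le c$.

No $a_i$ lies in $O$, so repeated use of \eqref{special} gives $b_i\lhd a_i$ for $|i|\le m$: at each step the length of $b_i$ goes up by one, and so that of $a_i$ must too. Thus $\ell(a_i)=\ell(a)+|i|$ for $|i|\le m$. Hence $a$ is the minimum of its orbit, and this orbit has height at least $m$.

If the height were greater than $m$, then $a_m\ne a_{-m}$ would have the three distinct common lower covers $a_{m-1}$, $a_{1-m}$ and $b_m=b_{-m}$, contrary to Proposition~\ref{local}(b). So the height is $m$, and the induction hypothesis applies to $a\le c$. It gives $b_i<a_i\le c$ for $|i|<m$.

\smallskip
\noindent{\bf Case 2:} all atoms of $[b,c]$ lie in $O$.

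Let $L_i$ be the set of elements of $[b,c]$ of length $\ell(b)+i$. Suppose that $1\le i<m$ and
\begin{equation}\label{level}
\emptyset\ne L_i\subseteq\{b_i,b_{-i}\},
\end{equation}
as is the case for $i=1$. Since $c\notin O$, we have $c\notin L_i$, and so $L_{i+1}\ne\emptyset$. Any $y\in L_{i+1}$ lies above an element of $L_{i-1}$, and therefore covers two elements of $L_i$ by Proposition~\ref{local}(a). So $L_i=\{b_i,b_{-i}\}$, and $y$ covers both of these.

If $i+1<m$, then $b_{i+1}$ and $b_{-i-1}$ are two distinct common upper covers of $b_i\ne b_{-i}$. By Proposition~\ref{local}(b), $y$ is one of them, so \eqref{level} holds for $i+1$. We conclude that $L_i=\{b_i,b_{-i}\}$ for $1\le i<m$, as required.
\end{proof}

\subsection{The spliced matching}

\begin{pro}\label{splice}
Fix $m\ge1$. Let $K$ agree with $M$ on the orbits of height $m$, and with $N$ on all other orbits. Then $K$ is a special matching of $w$.
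\end{pro}

\begin{proof}
Clearly $K$ is an involution that pairs each element with a neighbour. Let $u\lhd v$ with $K(u)\ne v$, and let $O$ and $O'$ be the orbits of $u$ and $v$. If they have the same height, then $K(u)<K(v)$ because $M$ and $N$ are special.

Suppose that the heights differ. Let $b$ and $z$ be the minimum and maximum of $O$, and let $c$ be the minimum of $O'$. The maps $M^-$ and $N^-$ fix $b$, and a suitable composite of them sends $v$ to $c$. Since $b\le v$, Lemma~\ref{lift} gives $b\le c$.

By Lemma~\ref{key}, every element of $O\setminus\{z\}$ is $\le c$. In particular $M(z)\le c$ and $N(z)\le c$. Applying $M^+$ and $N^+$ respectively, we get $z\le M(c)$ and $z\le N(c)$. Every element of $O'\setminus\{c\}$ is $\ge M(c)$ or $\ge N(c)$. Therefore
\[
y<y'\qquad\text{for all }(y,y')\in O\times O' \text{ with } (y,y')\ne(z,c).
\]
It remains to exclude $(K(u),K(v))=(z,c)$. In that case $u\ne z$ and $v\ne c$, so $u<c<v$, which contradicts $u\lhd v$.
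\end{proof}

\section{Parabolic $R$-polynomials and $H$-special matchings}

We first write the ordinary recursion in terms of operators, then prove it, and then sum it over cosets.

\subsection{The operator of a matching}
A special matching $M$ of $w$ acts on functions $f\colon[e,w]\to\mathbb Z[q]$ by
\[
(\Theta_Mf)(u)=
\begin{cases}
f(M(u)) & \text{if } M(u)\lhd u,\\
(q-1)f(u)+qf(M(u)) & \text{if } u\lhd M(u).
\end{cases}
\]
On each pair $u\lhd M(u)$, this operator has matrix $\left(\begin{smallmatrix}q-1&q\\1&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{quad}
\Theta_M^2=(q-1)\Theta_M+q .
\end{equation}
For $v\le w$, let $R_v$ be the function $u\mapsto R_{u,v}$. When $H=\emptyset$, formula \eqref{rec} reads $R_w=\Theta_MR_{M(w)}$.

\begin{lem}\label{braid}
Let $M$ and $N$ be special matchings of $w$, let $O$ be an orbit of $\langle M,N\rangle$, let $f\colon[e,w]\to\mathbb Z[q]$, and let $m\ge2$. Suppose that either
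\begin{enumerate}
\item[(a)] $O$ has height $m$, or
\item[(b)] $\Theta_Mf=\Theta_Nf$ on $O$.
\end{enumerate}
Then, on $O$,
\[
\underbrace{\Theta_M\Theta_N\Theta_M\cdots}_{m\text{ factors}}\,f=\underbrace{\Theta_N\Theta_M\Theta_N\cdots}_{m\text{ factors}}\,f .
\]
\end{lem}

\begin{proof}
Both operators commute with restriction to $O$, so we work with functions on $O$.

(a) Let $D$ be the dihedral group of order $2m$, with its generators $s,t$ acting on $O$ as $M,N$. Let $z$ be the maximum of $O$. By Lemma~\ref{orbit}, $d\mapsto d(z)$ is a bijection $D\to O$, and $\ell(d(z))=\ell(z)-\ell(d)$. Regard a function $g$ on $O$ as the linear form $T_d\mapsto g(d(z))$ on the Hecke algebra of $D$. In this algebra, $T_sT_d$ is $T_{sd}$ if $sd>d$, and $(q-1)T_d+qT_{sd}$ otherwise. So $(\Theta_Mg)(h)=g(T_sh)$ for all $h$, and likewise $(\Theta_Ng)(h)=g(T_th)$. The claim is now the braid relation for $T_s$ and $T_t$.

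(b) If $\Theta_Mg=\Theta_Ng=g'$, then \eqref{quad} gives $\Theta_Mg'=(q-1)g'+qg=\Theta_Ng'$. Iterating from $g=f$, we find that both sides equal $\Theta_M^mf$.
\end{proof}

\subsection{Ordinary $R$-polynomials}

\begin{thm}\label{ordinary}
If $M$ is a special matching of $w$, then $R_w=\Theta_MR_{M(w)}$.
\end{thm}

\begin{proof}
The statement holds for multiplication matchings, and these are the only matchings when $\ell(w)=1$. We argue by induction on $\ell(w)\ge2$. The induction hypothesis implies that, for every special matching $A$ of $w$,
\begin{equation}\label{ind}
R_v=\Theta_AR_{A(v)}\qquad\text{whenever } A(v)\lhd v<w .
\end{equation}
Indeed, $A$ restricts to a special matching of $v$ by Lemma~\ref{lift}. So \eqref{ind} holds on $[e,v]$, and both sides vanish outside $[e,v]$.

There is a multiplication matching $N$ of $w$ with $N(w)\ne M(w)$. To see this, let $s_1\cdots s_k$ be a reduced word for $w$. If $s_1w\ne ws_k$, one of $\lambda_{s_1}$ and $\rho_{s_k}$ will do. Otherwise $w=(s_1w)s_k$ with lengths adding, so $w$ has a reduced word beginning with $s_2$, and one of $\lambda_{s_1}$ and $\lambda_{s_2}$ will do.

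The orbit of $w$ under $\langle M,N\rangle$ then has height $m\ge2$. Let $c$ be its minimum. Descending from $M(w)$ and from $N(w)$ to $c$, and using \eqref{ind} at each step, we obtain
\[
\Theta_MR_{M(w)}=\underbrace{\Theta_M\Theta_N\cdots}_{m\text{ factors}}R_c,
\qquad
R_w=\Theta_NR_{N(w)}=\underbrace{\Theta_N\Theta_M\cdots}_{m\text{ factors}}R_c .
\]
By Lemma~\ref{braid}(a), these two functions agree on every orbit of height $m$.

For the other orbits, let $K$ be the special matching of Proposition~\ref{splice}. We have $c\lhd K(c)=M(c)<w$. So \eqref{ind} applies to $v=M(c)$, both with $A=M$ and with $A=K$, and gives
\[
\Theta_MR_c=R_{M(c)}=\Theta_KR_c .
\]
On an orbit of height other than $m$ we have $K=N$, and hence $\Theta_MR_c=\Theta_NR_c$. By Lemma~\ref{braid}(b), the two functions agree on this orbit too.
\end{proof}

\subsection{Parabolic $R$-polynomials}
Let $H\subseteq S$ and $w\in W^H$. For $y\in[e,w]^H$, put $F_y=yW_H\cap[e,w]$.

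\begin{lem}\label{cosets}
Let $M$ be an $H$-special matching of $w$, and let $y\in[e,w]^H$.
\begin{enumerate}
\item[(a)] If $M(y)\notin W^H$, then $M(F_y)=F_y$.
\item[(b)] If $y\lhd M(y)\in W^H$, then $M(F_y)=F_{M(y)}$, and $u\lhd M(u)$ for all $u\in F_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a matched pair $u\lhd v=M(u)$. The element $M^-(v^H)$ lies in $W^H$ because $M$ is $H$-special, and it is $\le M^-(v)=u$ by Lemma~\ref{lift}. So $M^-(v^H)\le u^H\le v^H$ by \eqref{proj}. Thus $u^H$ is either $v^H$ or $M(v^H)$. In other words,
\begin{equation}\label{edge}
M(u)^H\in\{u^H,M(u^H)\}\qquad\text{for all } u\le w .
\end{equation}
This proves (a).

For (b), let $u\in F_y$. Then $M(y)=M^+(y)\le M^+(u)$, so $M^+(u)\notin F_y$ by \eqref{proj}. Hence $u\lhd M(u)$, and $M(u)\in F_{M(y)}$ by \eqref{edge}. So $M$ maps $F_y$ injectively into $F_{M(y)}$. On the other hand, the subword property gives $ya\le M(y)a$ for all $a\in W_H$, so that $|F_{M(y)}|\le|F_y|$. Therefore $M(F_y)=F_{M(y)}$.
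\end{proof}

\begin{thm}\label{main}
Let $(W,S)$ be any Coxeter system, $H\subseteq S$ and $w\in W^H$. Then \eqref{rec} holds for every $H$-special matching $M$ of $w$ and every $u\in[e,w]^H$.
\end{thm}

\begin{proof}
For $f\colon[e,w]\to\mathbb Z[q]$ and $y\in[e,w]^H$, put
\[
(\pi f)(y)=\sum_{u\in F_y}(-x)^{\ell(u)-\ell(y)}f(u).
\]
We claim that
\begin{equation}\label{push}
(\pi\Theta_Mf)(y)=
\begin{cases}
(\pi f)(M(y)) & \text{if } M(y)\lhd y,\\
(q-1)(\pi f)(y)+q\,(\pi f)(M(y)) & \text{if } y\lhd M(y)\in W^H,\\
(q-1-x)(\pi f)(y) & \text{if } y\lhd M(y)\notin W^H.
\end{cases}
\end{equation}

In the first two cases $M(y)\in W^H$, and we apply Lemma~\ref{cosets}(b) to $M^-(y)$. It shows that $M$ is a bijection $F_y\to F_{M(y)}$ that moves every $u\in F_y$ in the same direction as $y$. In particular $\ell(M(u))-\ell(M(y))=\ell(u)-\ell(y)$, and \eqref{push} follows by summing the definition of $\Theta_M$.

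In the third case, Lemma~\ref{cosets}(a) shows that $F_y$ is a disjoint union of pairs $u\lhd v=M(u)$. For each pair, \eqref{x} gives
\begin{align*}
(\Theta_Mf)(u)-x\,(\Theta_Mf)(v)&=(q-1-x)f(u)+qf(v)\\
&=(q-1-x)\bigl(f(u)-xf(v)\bigr).
\end{align*}
Multiplying by $(-x)^{\ell(u)-\ell(y)}$ and summing over the pairs proves \eqref{push}.

Now take $f=R_{M(w)}$, so that $\Theta_Mf=R_w$ by Theorem~\ref{ordinary}. Both $w$ and $M(w)$ lie in $W^H$. By \eqref{deodhar}, $(\pi\Theta_Mf)(y)=R^{H,x}_{y,w}$ and $(\pi f)(y)=R^{H,x}_{y,M(w)}$ for all $y\in[e,w]^H$. So \eqref{push} becomes \eqref{rec}.
\end{proof}

\section{Combinatorial Invariance}

\begin{cor}\label{invariance}
For $i=1,2$, let $(W_i,S_i)$ be a Coxeter system with identity $e_i$, let $H_i\subseteq S_i$, and let $v_i\in W_i^{H_i}$. Let $\psi\colon[e_1,v_1]\to[e_2,v_2]$ be a poset isomorphism that maps $[e_1,v_1]^{H_1}$ onto $[e_2,v_2]^{H_2}$. Then
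\[
R^{H_1,x}_{u,w}=R^{H_2,x}_{\psi(u),\psi(w)}\quad\text{and}\quad P^{H_1,x}_{u,w}=P^{H_2,x}_{\psi(u),\psi(w)}
\]
for all $u,w\in[e_1,v_1]^{H_1}$ and $x\in\{-1,q\}$.
\end{cor}

\begin{proof}
Both identities are trivial unless $u<w$. We prove the first by induction on $\ell(w)$. Choose $s\in S_1$ with $sw<w$. Then $\lambda_s$ is an $H_1$-special matching of $w$, so $\psi\lambda_s\psi^{-1}$ is an $H_2$-special matching of $\psi(w)$. Apply Theorem~\ref{main} to these two matchings. The elements $u$ and $\psi(u)$ fall under the same case of \eqref{rec}, and the right-hand sides agree by induction.

The second identity follows from the first by induction on $\ell(w)-\ell(u)$. Indeed, $\psi$ preserves length, and by the degree bound the right-hand side of \eqref{P} determines $P^{H,x}_{u,w}$.
\end{proof}

Taking $u=e_1$ and $w=v_1$ gives the parabolic invariance conjecture \cite[Conjecture~1.3]{M1} for lower intervals in all Coxeter groups.

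\end{document}
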